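\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\kk}{\mathbf k}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bL}{\mathbf L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Bun}{\mathcal{B}un}
\newcommand{\Pair}{\mathcal{P}air}
\newcommand{\Conn}{\mathcal{C}onn}
\newcommand{\Higgs}{\mathcal{H}iggs}
\newcommand{\HOM}{\mathcal{H}om}
\newcommand{\HOMO}{\mathcal{H}om^{1}}
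\newcommand{\cMot}{\overline{\mathrm{Mot}}}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Des}{Des}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Parabolic Higgs bundles, connections, and fillings]{Motivic Classes of Parabolic Higgs Bundles and Parabolic Connections via Fillings of Young Diagrams}
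\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Parabolic Higgs bundles; parabolic connections; motivic classes; Haglund--Haiman--Loehr formula}
\subjclass[2020]{14D23, 14N35, 05E05}

\begin{document}

\begin{abstract}
We give a short proof of the formulas of Fedorov, A.~Soibelman and Y.~Soibelman for the motivic classes of the stacks of semistable parabolic Higgs bundles and parabolic connections on a curve. The stack of parabolic bundles with a nilpotent endomorphism is cut into pieces indexed by fillings of a Young diagram, and the Riemann--Roch theorem assigns to each filling its Haglund--Haiman--Loehr weight. A single argument then treats Higgs bundles and connections, with or without a stability condition.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Overview}
Fix a field $\kk$ of characteristic zero, a smooth projective geometrically connected curve $X$ of genus $g$ over $\kk$, and a finite non-empty set $D\subset X(\kk)$. Fedorov, A.~Soibelman and Y.~Soibelman~\cite{FSS2} found the motivic classes of the stacks of semistable parabolic Higgs bundles and parabolic connections on $(X,D)$. Their answer is built from modified Macdonald polynomials and from series, known from~\cite{FSS1}, which do not involve $D$. The purpose of this paper is to give a simpler proof.

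The hard point of~\cite{FSS2} concerns bundles with a nilpotent endomorphism: each parabolic point multiplies their motivic class by a Macdonald polynomial. It is first shown there, by means of jet schemes and stacks with stabilizers of infinite type, that there is some factor independent of the curve. The factor is then recognized through a Hall algebra calculation on $\P^1$ and a uniqueness theorem. We replace all of this by a direct count. The endomorphism cuts a parabolic bundle into parabolic line bundles, one for each box of a Young diagram. At each point of $D$ their flags give a filling of the diagram, and the contribution of a filling turns out to be its weight in the Haglund--Haiman--Loehr formula.

The second simplification concerns stability. We twist the bundles \emph{before} applying the Harder--Narasimhan filtration. The auxiliary notion of nonpositive-semistability is then not needed, and the three main theorems of~\cite{FSS2} become one statement with one proof.

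\subsection{Moduli stacks}\label{sect:Stacks}
A \emph{parabolic bundle} $\bE$ is a vector bundle $E$ on $X$ with a flag $E_x=E_{x,0}\supset E_{x,1}\supset\cdots$, eventually zero, for each $x\in D$. Its \emph{class} is $\gamma=(r,r_{\bullet,\bullet},d)$, where $r=\rk E$, $r_{x,j}=\dim E_{x,j-1}/E_{x,j}$ and $d=\deg E$. The classes form a monoid $\Gamma_+$, and those with $d\le0$ form a submonoid $\Gamma'_+$. Put $\mathbf1=(0,0_{\bullet,\bullet},1)$. For $\kappa$ and $\sigma=(\sigma_{x,j})$ with values in $\R$ or in $\kk$, put
\[
 \deg_{\kappa,\sigma}\gamma=\kappa d+\sum_{x,j}\sigma_{x,j}r_{x,j},\qquad
 \chi(\gamma)=(g-1)r^2+\sum_{x\in D}\sum_{j<j'}r_{x,j}r_{x,j'}.
\]
The \emph{$(\kappa,\sigma)$-slope} of $\gamma\ne0$ is $\deg_{\kappa,\sigma}\gamma/r$, and its \emph{ordinary slope} is $d/r$.

Let $\epsilon\in\{0,1\}$, and let $\zeta=(\zeta_{x,j})$ take finitely many values in $\kk$. An \emph{$\epsilon$-connection with eigenvalues $\zeta$} on $\bE$ is a $\kk$-linear map $\nabla\colon E\to E\otimes\Omega_X(D)$ such that
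\[
 \nabla(fs)=f\nabla s+\epsilon\,s\otimes df,\qquad(\res_x\nabla-\zeta_{x,j})E_{x,j-1}\subset E_{x,j}.
\]
Let $\cM_\gamma$ be the stack of such pairs $(\bE,\nabla)$ of class $\gamma$.

Next, fix real numbers $\kappa\ge0$ and $\sigma_{x,1}\le\sigma_{x,2}\le\cdots$ with $(\epsilon,\kappa)\ne(0,0)$. We require one of the following:
\begin{enumerate}
\item[(a)] $\sigma_{x,j}\le\sigma_{x,1}+\kappa$ for all $x$ and $j$;
\item[(b)] $\epsilon=1$ and $\zeta$ is \emph{non-resonant}, that is, no $\zeta_{x,i}-\zeta_{x,j}$ is a non-zero integer.
\end{enumerate}
A pair $(\bE,\nabla)$ is \emph{semistable} if no non-zero $\nabla$-invariant subbundle, with the induced flags, has larger $(\kappa,\sigma)$-slope than $\bE$. The semistable pairs form an open substack $\cM_\gamma^{\rm ss}$. The stacks $\Higgs_\gamma^{\sigma-{\rm ss}}(\zeta)$, $\Conn_\gamma(\zeta)$ and $\Conn_\gamma^{(\kappa,\sigma)-{\rm ss}}(\zeta)$ of~\cite{FSS2} are the cases $(\epsilon,\kappa)=(0,1)$, $(\epsilon,\kappa,\sigma)=(1,0,0)$ and $\epsilon=1$, respectively.

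\subsection{Motivic Donaldson--Thomas invariants}\label{sect:DT}
Let $\Mot(\kk)$ be the Grothendieck ring of stacks, $\cMot(\kk)$ its dimensional completion, and $\LL=[\A^1]$. We work in the ring of series $\sum_{\gamma\in\Gamma'_+}A_\gamma e_\gamma$ with $A_\gamma\in\Mot(\kk)$, where
\[
 e_\gamma=w^r\,t^{-d}\prod_{x,j}w_{x,j}^{r_{x,j}}.
\]
(Our $t$ is $z^{-1}$ of~\cite{FSS2}.) A vector bundle is \emph{nonpositive} if all its subsheaves have degree $\le0$. A nilpotent endomorphism $\Psi$ has \emph{generic type} $\mu$ if $\Ker\Psi^i/\Ker\Psi^{i-1}$ has rank $\mu_i$ for all $i$. Define $\Theta_\mu(t)\in\Mot(\kk)[[t]]$ as follows: the coefficient of $t^n$ is the class of the stack of nonpositive vector bundles of degree $-n$, without parabolic structure, equipped with a nilpotent endomorphism of generic type $\mu$. The \emph{Donaldson--Thomas invariants} $B_\gamma\in\Mot(\kk)$ are given by
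\begin{equation}\label{eq:DT}
 \sum_{\gamma\in\Gamma'_+}B_\gamma e_\gamma=\LL\cdot\Log\Bigl(\sum_\mu w^{|\mu|}\,\Theta_\mu(t)\prod_{x\in D}\tilde H_\mu(w_{x,\bullet};\LL,t)\Bigr).
\end{equation}
Here $\tilde H_\mu$ is the modified Macdonald polynomial and $\Log$ is the plethystic logarithm.

The non-parabolic series $\Theta_\mu$ are known. With $\mu'$ the conjugate partition and $J^{\rm mot}$, $H^{\rm mot}$ the explicit series of~\cite[Section~1.3.2]{FSS1}, one has
\begin{equation}\label{eq:JH}
 \Theta_\mu(t)=\LL^{(g-1)\sum_i\mu_i^2}J^{\rm mot}_{\mu'}(t)H^{\rm mot}_{\mu'}(t)\qquad\text{in }\cMot(\kk)[[t]].
\end{equation}
This is~\cite[Theorem~1.4.1]{FSS1}, applied to the dual bundles; that theorem is stated as a sum over partitions and proved one partition at a time. The same input, in the same form, is used in~\cite[Section~4.6]{FSS2}. We need it only to see that the image of $B_\gamma$ in $\cMot(\kk)$ is the invariant $\overline B_\gamma$ of~\cite{FSS2}.

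For $X=\P^1$ we prove, without completing the ring, that
\begin{equation}\label{eq:P1}
 \Theta_\mu(t)=\prod_{u\in\mu}\bigl(\LL^{a(u)}-t^{l(u)+1}\bigr)^{-1}\bigl(\LL^{a(u)+1}-t^{l(u)}\bigr)^{-1},
\end{equation}
where $a(u)$ and $l(u)$ are the arm and the leg of the box $u$.

\subsection{Explicit formulas}
Put $\delta=\max(2g-2+|D|,0)$.

\begin{Theorem}\label{th:Main}
Let $\gamma=(r,r_{\bullet,\bullet},d)\in\Gamma_+$ be non-zero. If $\deg_{\epsilon,\zeta}\gamma\ne0$, then $\cM_\gamma$ is empty. Assume that $\deg_{\epsilon,\zeta}\gamma=0$. Let $b$ be an upper bound for the ordinary slopes of the non-zero $\gamma'\in\Gamma_+$ which have $\deg_{\epsilon,\zeta}\gamma'=0$ and whose $(\kappa,\sigma)$-slope is at most that of $\gamma$. Then $\cM_\gamma^{\rm ss}$ is of finite type, and for every integer $N\ge b+\frac{r-1}2\delta$ we have in $\Mot(\kk)$
\[
 [\cM_\gamma^{\rm ss}]=\LL^{\chi(\gamma)}\cdot\Bigl(\text{the coefficient of }e_{\gamma-Nr\mathbf1}\text{ in }\Exp\Bigl(\sum_\beta B_\beta e_\beta\Bigr)\Bigr).
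\]
The sum is over the non-zero $\beta\in\Gamma'_+$ with the same $(\epsilon,\zeta)$-slope and the same $(\kappa,\sigma)$-slope as $\gamma-Nr\mathbf1$.
\end{Theorem}

If $(\epsilon,\kappa)=(0,1)$, one can take $b=d/r+|\sigma|$, where $|\sigma|=\sum_x(\sup_j\sigma_{x,j}-\sigma_{x,1})$. If $\epsilon=1$, choose a norm with $|1|=1$ on the $\Q$-span of $1$ and the $\zeta_{x,j}$, and put $|\zeta|=\sum_x\max_j|\zeta_{x,j}|$. A class with $\deg_{1,\zeta}=0$ has ordinary slope in $[-|\zeta|,|\zeta|]$. So one can take $b=|\zeta|$, and a fortiori $b=2|\zeta|+d/r$ or $b=3|\zeta|$.

In view of~\eqref{eq:JH} and~\eqref{eq:P1}, we recover Theorems~7.5, 8.8 and~8.16 of~\cite{FSS2}, with their bounds on $N$ and their refinements for $\P^1$. The periodicity in the degree recorded there is the independence of the coefficient of $N$.

\begin{Remark}
We read four normalizations in~\cite{FSS2} as follows. The power of $\LL$ in~\eqref{eq:JH} occurs in~\cite[Section~4.6]{FSS2} but not in the displayed definition of $\overline B_\gamma$; the case of rank one shows that it must be included. The series $J^{\rm mot}$ and $H^{\rm mot}$ are indexed in~\cite{FSS1} by the sizes of the Jordan blocks, whence the conjugate partition. The norm has to be normalized by $|1|=1$. Finally, the inequalities in the periodicity statements are inequalities for $d/r$, as their derivation shows.
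\end{Remark}

\subsection{Relations with previous work}
Over finite fields, the formula for parabolic bundles with a nilpotent endomorphism (Theorem~\ref{th:Nilp}) is due to Mellit~\cite{Mellit}, as is the use of the kernel to test nonpositivity. The proof in~\cite{FSS2} is a motivic version of his. The later papers~\cite{FSS3,Li} treat irregular singularities and, in the non-parabolic case, positive characteristic, and they put the answer in a simpler form. We are not aware of another proof of Theorem~\ref{th:Nilp}.

Our proof of that theorem combines two known devices. Reducing a nilpotent endomorphism to a chain of maps is Schiffmann's method~\cite{Schiffmann}; see also~\cite{GHS,MS}. Cutting a Quot scheme into cells over products of symmetric powers of the curve goes back to Bifet~\cite{Bifet}. Inversion statistics were related to parabolic bundles on $\P^1$ by Carlsson and Mellit~\cite{CM}. What we add is that the two devices, applied to parabolic bundles on any curve, give the formula of~\cite{HHL2} term by term.

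The passage from endomorphisms to Higgs fields and connections follows the plan of~\cite{MS,FSS1,FSS2}, and $\epsilon$-connections are also used in~\cite{FSS3}. Lemma~\ref{lm:Exist} is the criterion of Weil, Atiyah~\cite{Atiyah2} and Crawley-Boevey~\cite{CB}. The factorization by slopes of direct summands is from~\cite{FSS1}. Lemma~\ref{lm:Bound} is a variant of an estimate in~\cite{MS}, and~\eqref{eq:HN} is a factorization of the kind studied in~\cite{KS}. All these steps are proved below, and no result of~\cite{FSS2} is used.

\subsection{Organization of the article}
Section~\ref{sect:Prelim} states the general facts about motivic classes and Macdonald polynomials on which we rely. Section~\ref{sect:Par} contains a lemma on counting extensions. Section~\ref{sect:Pairs}, on bundles with endomorphisms, is the heart of the paper. We pass to $\epsilon$-connections in Section~\ref{sect:Conn}, discuss stability in Section~\ref{sect:Stab}, and prove Theorem~\ref{th:Main} in Section~\ref{sect:End}.

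\section{Preliminaries}\label{sect:Prelim}

\subsection{Motivic classes}
All stacks are Artin stacks with affine stabilizers, and $K$ denotes a field extension of $\kk$. A \emph{graded stack} is a union $\cA=\bigsqcup_{\gamma\in\Gamma'_+}\cA_\gamma$ of stacks of finite type; its class is $[\cA]=\sum[\cA_\gamma]e_\gamma$. Constructible subsets have classes as well. If $G$ is an extension of a product of general linear groups by a unipotent group, then $[Y/G]=[Y]/[G]$.

We compute classes \emph{fiberwise}, by~\cite[Proposition~2.6.1]{FSS1}: given stacks of finite type over a stack $\mathcal T$ of finite type, a $\Mot(\kk)$-linear relation between their classes holds if it holds in $\Mot(K)$ for the fibers over every $K$-point of $\mathcal T$, for every $K$.

In particular, a morphism which is an equivalence on $K$-points for all $K$ preserves classes. By Galois descent it suffices to check this for algebraically closed $K$. We may therefore add to a moduli problem any datum that is canonically defined over fields, such as a kernel or a saturation. We do so without comment when we speak of the fibers of such a construction.

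\subsection{Plethystic operations}
There is a unique homomorphism $A\mapsto\Exp(Ay)$ from $\Mot(\kk)$ to the multiplicative group $1+y\Mot(\kk)[[y]]$ which sends a quasi-projective variety $Y$ to $\sum_n[Y^{(n)}]y^n$, where $Y^{(n)}$ is the symmetric power, and turns multiplication by $\LL$ into the substitution $y\mapsto\LL y$. It is compatible with completion~\cite[Theorem~2.3]{Ekedahl}. One sets $\Exp(\sum_{\gamma\ne0}A_\gamma e_\gamma)=\prod\Exp(A_\gamma e_\gamma)$, and $\Log$ is the inverse of $\Exp$.

In characteristic zero $\Exp$ is also computed by stack quotients \cite[Proposition~2.5 and Section~4]{Ekedahl}: for a graded stack $\cY$ with $\cY_0=\varnothing$,
\begin{equation}\label{eq:Sym}
 \Exp[\cY]=[S\cY],\qquad\text{where }S\cY=\bigsqcup_{n\ge0}\cY^n/\Sigma_n.
\end{equation}

\begin{Lemma}\label{lm:Support}
Let $\Gamma'_+\setminus0$ be partitioned into subsets $I$ closed under addition. Let $A=\prod_IA_I$, where $A_I-1$ is supported on $I$. Then $\Log A_I$ is the part of $\Log A$ supported on $I$. If the hypothesis holds in ranks $\le r$, so does the conclusion.
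\end{Lemma}
\begin{proof}
We have $\Log A=\sum_I\Log A_I$, and $\Log A_I$ is supported on $I$ by induction on the rank. The terms of rank $\le r$ of $\Log A$ depend only on those of $A$.
\end{proof}

Let $\cA$ be a graded stack such that $\cA_0$ is a point. Denote by $C\cA\subset S(\A^1\times\cA_{\ne0})$ the open substack where the coordinates in $\A^1$ are distinct. It classifies finite subsets of $\A^1$ labeled by objects of $\cA$ of non-zero class. The next lemma is the geometric description of the power structure~\cite{GLM,BM}. We include a proof because we need it before completion.

\begin{Lemma}\label{lm:Conf}
We have $[C\cA]=\Exp(\LL\Log[\cA])$.
\end{Lemma}
\begin{proof}
The natural morphisms $C(\cA\times\cA')\to C\cA\times C\cA'$ and $C(S\cY)\to S(\A^1\times\cY)$ are equivalences on $K$-points: the inverses collect the labels lying over the same point of $\A^1$.

There are graded stacks $\cY$ and $\cZ$ with $\cA\times S\cY\simeq S\cZ$. Indeed, the components of class $\gamma\ne0$ of the two sides have the form $\cY_\gamma\sqcup\mathcal U$ and $\cZ_\gamma\sqcup\mathcal V$, where $\mathcal U$ and $\mathcal V$ involve only components of $\cY$ and $\cZ$ of smaller rank. So we can put inductively $\cY_\gamma=\mathcal V$ and $\cZ_\gamma=\mathcal U$.

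Now~\eqref{eq:Sym} gives $\Log[\cA]=[\cZ]-[\cY]$, while applying $C$ gives $[C\cA]\Exp(\LL[\cY])=\Exp(\LL[\cZ])$.
\end{proof}

\subsection{Modified Macdonald polynomials}
We identify a partition $\mu$ with the set of boxes $u=(i,k)$, $1\le k\le\mu_i$, where $i$ is the row and $k$ is the column. The box $u$ \emph{attacks} the boxes of
\[
 \Att(u)=\{(i,j)\in\mu\colon j<k\}\cup\{(i-1,j)\in\mu\colon j>k\}.
\]
Let $\mu^+$ be the set of boxes outside the first row. For $u=(i,k)\in\mu^+$ in a column of height $h$, we have $l(u)=h-i$, and we put
\[
 u^-=(i-1,k),\qquad\hat a(u)=(k-1-\mu_{h+1})+(\mu_{i-1}-\mu_h).
\]
For a \emph{filling} $c\colon\mu\to\Z_{>0}$ let
\[
 \Des c=\{u\in\mu^+\colon c(u)>c(u^-)\},\qquad\Inv c=\{(u,v)\colon v\in\Att(u),\ c(u)>c(v)\}.
\]
The Haglund--Haiman--Loehr formula says that
\begin{equation}\label{eq:HHL}
 \tilde H_\mu(w_\bullet;q,t)=\sum_c q^{|\Inv c|}\prod_{u\in\Des c}q^{-\hat a(u)}t^{l(u)+1}\prod_{u\in\mu}w_{c(u)}.
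\end{equation}
This is~\cite[Theorem~5.1.1]{HHL2}, which extends~\cite{HHL1} to any order of the columns. We have taken the column heights in decreasing order and used $\tilde H_{\mu'}(w_\bullet;t,q)=\tilde H_\mu(w_\bullet;q,t)$. The two summands of $\hat a(u)$ are the sizes of the left and right arms of~\cite[Section~2.3]{HHL2}.

Two more standard facts are needed only for~\eqref{eq:P1}. Let
\[
 \mathsf e(y)=\sum_{m\ge0}y^m\prod_{i=1}^m\frac{q^{i-1}}{q^i-1}
\]
be the solution of $(1-y)\mathsf e(qy)=\mathsf e(y)$ with constant term $1$. For $q=\LL$ it equals $\Exp(y/(\LL-1))$, which satisfies the same equation. The Cauchy identity~\cite[Section~2]{GH}, with one of its two sets of variables specialized to $(1,0,0,\dots)$, reads
\begin{equation}\label{eq:Cauchy}
 \prod_{j\ge1,\,n\ge0}\mathsf e(w_jt^n)=\sum_\mu\frac{\tilde H_\mu(w_\bullet;q,t)}{\prod_{u\in\mu}(q^{a(u)}-t^{l(u)+1})(q^{a(u)+1}-t^{l(u)})}.
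\end{equation}
Also, the modified Hall--Littlewood polynomials $\tilde H_\mu(w_\bullet;q,0)$ are expressed through the Schur functions by a triangular matrix over $\Z[q]$ with powers of $q$ on the diagonal~\cite[III.6 and VI.8]{Macdonald}. Hence the $\tilde H_\mu(w_\bullet;\LL,t)$ are linearly independent over $\Mot(\kk)[[t]]$.

\section{Parabolic bundles}\label{sect:Par}

\subsection{Definitions and notation}
We work on $X_K$. Nonpositive bundles are closed under subsheaves and extensions. The parabolic bundles with nonpositive underlying bundle form a graded stack $\Bun^-$; its components are of finite type by~\cite[Lemma~3.2.1]{FSS1}. On other stacks, too, the superscript ``$-$'' means that the underlying bundle is nonpositive.

Morphisms of parabolic bundles are the maps preserving the flags; they form a sheaf $\HOM(\bE,\bF)$. A subbundle always means a saturated subsheaf. It inherits flags by intersection, and the quotient inherits them by projection. The resulting \emph{exact sequences} split Zariski locally: choose a splitting at a point, compatible with the flags, and extend it to a neighborhood. Hence the Euler form
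\[
 \langle\bE,\bF\rangle=\chi(X,\HOM(\bE,\bF))
\]
is additive in exact sequences.

A parabolic line bundle $\bL$ is a line bundle $L$ with a \emph{level} $c_x=\min\{j\colon L_{x,j}=0\}$ at each $x\in D$. A morphism $\bL\to\bL'$ is forced to vanish at $x$ exactly when $c_x>c'_x$. Thus
\begin{gather}
 \HOM(\bL,\bL')=L^{-1}\otimes L'\Bigl(-\sum_{c_x>c'_x}x\Bigr),\label{eq:HomLine}\\
 -\langle\bL,\bL'\rangle=g-1+\deg L-\deg L'+\#\{x\colon c_x>c'_x\}.\label{eq:RR}
\end{gather}
Every parabolic bundle has a filtration whose quotients are line bundles. It follows that the Euler form depends only on the classes and that $\langle\gamma,\gamma\rangle=-\chi(\gamma)$.

Let $\HOMO(\bE,\bF)$ be the sheaf of $\cO_X$-linear maps $E\to F\otimes\Omega_X(D)$ whose residues send $E_{x,j-1}$ to $F_{x,j}$. The trace pairing gives
\begin{equation}\label{eq:Dual}
 \HOMO(\bE,\bF)=\HOM(\bF,\bE)^\vee\otimes\Omega_X.
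\end{equation}
Indeed, the statement is local, so it reduces to line bundles $\bL$, $\bL'$. For these, both sides allow a pole at $x$ exactly when $c'_x>c_x$.

\subsection{Counting extensions}

\begin{Lemma}\label{lm:Ext}
Let $\cC=\HOM(\bB,\bA)$, let $\partial\colon\cC\to\cC'$ be a differential operator with values in a vector bundle, and let $T$ be a $\cC'$-torsor. Consider the stack of extensions $0\to\bA\to\bE\to\bB\to0$ equipped with a map $\rho$ from the sheaf of splittings to $T$ such that $\rho(s+f)=\rho(s)+\partial f$. If $\partial$ is surjective on $H^1$, then this stack has class $\LL^{\chi(X,\cC')-\chi(X,\cC)}$.
\end{Lemma}
\begin{proof}
An extension is the same as its $\cC$-torsor of splittings. So the extensions form the quotient of $H^1(\cC)$ by the trivial action of $H^0(\cC)$. A map $\rho$ exists if and only if $\partial$ sends the class of the extension to that of $T$. This defines an affine subspace of $H^1(\cC)$ of dimension $h^1(\cC)-h^1(\cC')$. Over this subspace the maps $\rho$ form a torsor under $H^0(\cC')$.
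\end{proof}

\begin{Corollary}\label{cor:Ext}
Consider commutative diagrams of parabolic bundles with exact rows
\[
\begin{CD}
0@>>>\bA'@>>>\bE'@>>>\bB'@>>>0\\
@.@V\psi VV@V\phi VV@V\bar\phi VV\\
0@>>>\bA@>>>\bE@>>>\bB@>>>0
\end{CD}
\]
in which the outer columns $\psi$ and $\bar\phi$ are fixed.
\begin{enumerate}
\item[(i)] If the bottom row is fixed and $\psi$ is generically surjective, the stack of such diagrams has class $\LL^{\langle\bB',\bA\rangle-\langle\bB',\bA'\rangle}$.
\item[(ii)] If the top row is fixed and $\bar\phi$ is injective, the stack of such diagrams has class $\LL^{\langle\bB',\bA\rangle-\langle\bB,\bA\rangle}$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Split the unknown row locally. Then $\phi$ amounts to a lift of $\bar\phi$ to $\bE$ in case~(i), and to an extension of $\psi$ to $\bE'$ in case~(ii). These form a torsor under $\cC'=\HOM(\bB',\bA)$. So Lemma~\ref{lm:Ext} applies, with $\partial f=\psi f$ or $\partial f=-f\bar\phi$. In both cases $\partial$ is a generically surjective map of coherent sheaves on a curve, so it is surjective on $H^1$.
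\end{proof}

\section{Parabolic pairs}\label{sect:Pairs}

A \emph{parabolic pair} is a parabolic bundle $\bE$ with an endomorphism $\Psi$. Let $\Pair^-$ be the graded stack of pairs with $E$ nonpositive. Let $\cN$ be the substack where $\Psi$ is nilpotent, and $\cN_\mu\subset\cN$ the stratum of generic type $\mu$.

\subsection{Nilpotent pairs}

\begin{Theorem}\label{th:Nilp}
We have $[\cN_\mu]=w^{|\mu|}\,\Theta_\mu(t)\prod_{x\in D}\tilde H_\mu(w_{x,\bullet};\LL,t)$.
\end{Theorem}
\begin{proof}
In this proof we allow $D=\varnothing$, in which case the statement is the definition of $\Theta_\mu$.

\emph{Step 1: a base independent of $D$.} Put $\bF_i=\Ker\Psi^i/\Ker\Psi^{i-1}$. The endomorphism $\Psi$ induces injective morphisms
\[
 \cdots\to\bF_3\to\bF_2\to\bF_1,
\]
by which we regard the $F_i$ as subsheaves of $F_1$. Since $E$ contains $F_1$ and is an iterated extension of subsheaves of $F_1$, it is nonpositive if and only if $F_1$ is.

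Let $V_i$ be the saturation of $F_i$ in $F_1$. Then $V_1\supset V_2\supset\cdots$ is a flag of subbundles of ranks $\mu_i$ in a nonpositive bundle, and $\sum\deg V_i\ge\deg E$. For given $\deg E$ such flags form a stack of finite type, which does not depend on $D$. Fix a $K$-point $V_\bullet$ of this stack. It suffices to show that the class of the fiber of $\cN_\mu$ over $V_\bullet$ is $\prod_x\tilde H_\mu(w_{x,\bullet};\LL,t)$ times a series independent of $D$.

Refine $V_\bullet$ to a complete flag of subbundles $0=W_0\subset W_1\subset\dots\subset W_{\mu_1}=V_1$, so that $V_i=W_{\mu_i}$.

\emph{Step 2: the tableau of a pair.} Let $\bF_{i,k}$ be the subbundle $F_i\cap W_k$ of $\bF_i$. To each box $u=(i,k)$ of $\mu$ attach the parabolic line bundle $\bL_u=\bF_{i,k}/\bF_{i,k-1}$. The levels of these line bundles at $x\in D$ form a filling $c_x$ of $\mu$. In the first row $L_{(1,k)}=W_k/W_{k-1}$. For $u\in\mu^+$ there is a non-zero morphism $\bL_u\to\bL_{u^-}$, so by~\eqref{eq:HomLine}
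\begin{equation}\label{eq:Z}
 L_u=L_{u^-}\Bigl(-Z_u-\sum_{x\colon u\in\Des c_x}x\Bigr)
\end{equation}
for an effective divisor $Z_u$. Call the collection $((c_x)_{x\in D},(Z_u)_{u\in\mu^+})$ a \emph{tableau}. Arbitrary fillings and effective divisors determine, by~\eqref{eq:Z}, parabolic line bundles $\bL_u$ together with the morphisms $\bL_u\to\bL_{u^-}$.

\emph{Step 3: the pairs with a given tableau.} We rebuild the pair in three stages. At each stage the class of the stack of choices is a power of $\LL$ depending only on the tableau. We record the exponents.

First we choose $\bF_1$. The flags in $(V_1)_x$ inducing the levels $c_x(1,k)$ on the lines $(W_k/W_{k-1})_x$ form a Schubert cell. Its dimension is the number of pairs $j<k$ with $c_x(1,k)>c_x(1,j)$, that is, the number of $(u,v)\in\Inv c_x$ with $u$ in the first row.

Next we choose $\bF_2,\bF_3,\dots$, one box at a time, from left to right in each row. For $u=(i,k)\in\mu^+$ we need an extension $\bF_{i,k}$ of $\bL_u$ by $\bF_{i,k-1}$, with a morphism to $\bF_{i-1,k}$ inducing the known maps $\bF_{i,k-1}\to\bF_{i-1,k-1}$ and $\bL_u\to\bL_{u^-}$. Any such morphism is generically an isomorphism, so every choice is allowed. By Corollary~\ref{cor:Ext}(i) the exponent is
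\begin{equation}\label{eq:Stage2}
 \sum_{j<k}\langle\bL_u,\bL_{(i-1,j)}\rangle-\sum_{j<k}\langle\bL_u,\bL_{(i,j)}\rangle.
\end{equation}

Finally we choose $(\bE,\Psi)$. Put $\bE_i=\bE/\Ker\Psi^{i-1}$. Then $\Psi$ induces injective morphisms $\phi_i\colon\bE_{i+1}\to\bE_i$, which fit into diagrams
\[
\begin{CD}
0@>>>\bF_{i+1}@>>>\bE_{i+1}@>p_{i+1}>>\bE_{i+2}@>>>0\\
@.@VVV@V\phi_iVV@V\phi_{i+1}VV\\
0@>>>\bF_i@>>>\bE_i@>p_i>>\bE_{i+1}@>>>0.
\end{CD}
\]
Conversely, take any such diagrams, with the given left columns and with $\bE_i=0$ for large $i$. All the $\phi_i$ are injective, by descending induction. The endomorphism $\Psi=\phi_1p_1$ of $\bE_1$ satisfies $\Psi^m=\phi_1\cdots\phi_mp_m\cdots p_1$. Hence $\Ker\Psi^m=\Ker(p_m\cdots p_1)$, and $\Psi$ gives back the diagrams. We choose the diagrams by descending induction on $i$. By Corollary~\ref{cor:Ext}(ii) the $i$-th exponent is
\begin{equation}\label{eq:Stage3}
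 \langle\bE_{i+2},\bF_i\rangle-\langle\bE_{i+1},\bF_i\rangle=-\langle\bF_{i+1},\bF_i\rangle.
\end{equation}

Expand~\eqref{eq:Stage3} in line bundles. A box $u=(i,k)\in\mu^+$ receives the term $-\sum_{j\le\mu_{i-1}}\langle\bL_u,\bL_{(i-1,j)}\rangle$. Together with~\eqref{eq:Stage2} this gives
\[
 -\sum_{v\in\Att(u)\cup\{u^-\}}\langle\bL_u,\bL_v\rangle.
\]
Write $d_u=\deg L_u$. By~\eqref{eq:RR}, the exponents of the three stages add up to
\begin{equation}\label{eq:Total}
 \Lambda+\sum_{x\in D}\bigl(|\Inv c_x|+|\Des c_x|\bigr),\qquad\text{where }\Lambda=\sum_{u\in\mu^+}\ \sum_{v\in\Att(u)\cup\{u^-\}}(g-1+d_u-d_v).
\end{equation}

\emph{Step 4: summation.} The degrees in the first row are fixed, so $\Lambda$ and $\deg E=\sum d_u$ are affine functions of the numbers $n_u=d_{u^-}-d_u$, $u\in\mu^+$. Let $u=(i,k)$ lie in a column of height $h$. Raising $n_u$ by one lowers $d_{(m,k)}$ by one for $i\le m\le h$.

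In the sum defining $\Lambda$, the box $(m,k)$ occurs $\mu_{m-1}$ times as the first member of a pair. It occurs $\mu_m-k+\min(k,\mu_{m+1})$ times as the second member; this number is $\mu_m$ for $m<h$, and $\mu_h-k+\mu_{h+1}$ for $m=h$. The sum over $m$ telescopes, and $\Lambda$ drops by $\mu_{i-1}-\mu_h+k-\mu_{h+1}=\hat a(u)+1$. Therefore
\[
 \Lambda=\Lambda_0-\sum_{u\in\mu^+}(\hat a(u)+1)n_u,\qquad\deg E=\sum_i\deg V_i-\sum_{u\in\mu^+}(l(u)+1)n_u,
\]
where $\Lambda_0$ depends only on $g$, $\mu$ and $W_\bullet$.

By~\eqref{eq:Z} we have $n_u=\deg Z_u+\#\{x\colon u\in\Des c_x\}$, and the effective divisors of degree $n$ form the variety $X_K^{(n)}$. Using~\eqref{eq:Total} and summing over the tableaux, we find that the fiber over $V_\bullet$ has class
\begin{multline*}
 w^{|\mu|}\LL^{\Lambda_0}t^{-\sum_i\deg V_i}\prod_{u\in\mu^+}\Bigl(\sum_{n\ge0}\bigl[X_K^{(n)}\bigr]\bigl(\LL^{-\hat a(u)-1}t^{l(u)+1}\bigr)^n\Bigr)\\
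 \times\prod_{x\in D}\Bigl(\sum_c\LL^{|\Inv c|}\prod_{u\in\Des c}\LL^{-\hat a(u)}t^{l(u)+1}\prod_{u\in\mu}w_{x,c(u)}\Bigr).
\end{multline*}
The first line does not depend on $D$. The second is $\prod_x\tilde H_\mu(w_{x,\bullet};\LL,t)$ by~\eqref{eq:HHL}.
\end{proof}

\begin{Remark}
The factorization theorem of~\cite[Section~4.3]{FSS2} is visible in the last display, with an explicit local factor. Formula~\eqref{eq:HHL} serves only to name this factor.
\end{Remark}

\subsection{Arbitrary pairs}

\begin{Corollary}\label{cor:Pairs}
We have $[\Pair^-]=\Exp(\LL\Log[\cN])=\Exp\bigl(\sum_\gamma B_\gamma e_\gamma\bigr)$.
\end{Corollary}
\begin{proof}
Define $C\cN\to\Pair^-$ by sending points $a_i\in\A^1$ with labels $(\bE_i,\Psi_i)$ to $\bigoplus_i(\bE_i,a_i+\Psi_i)$. The characteristic polynomial of an endomorphism $\Psi$ has constant coefficients. So over an algebraically closed field $E$ is the direct sum of the generalized eigenbundles of $\Psi$. The projectors are polynomials in $\Psi$, hence preserve the flags. Thus our morphism is an equivalence on $K$-points. Now apply Lemma~\ref{lm:Conf}, Theorem~\ref{th:Nilp} and~\eqref{eq:DT}.
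\end{proof}

\subsection{Case of $\P^1$}

\begin{Proposition}
Formula~\eqref{eq:P1} holds for $X=\P^1$.
\end{Proposition}
\begin{proof}
Take $D=\{\infty\}$. A vector bundle $E$ on $\P^1_K$ is a sum of line bundles, and the image of $\Aut E$ in $\GL(E_\infty)$ contains a group of all triangular matrices. By the Bruhat decomposition, every parabolic bundle is therefore a sum $\bE=\bigoplus\bL^{\oplus m_\bL}$ of parabolic line bundles. The multiplicities are unique by the Krull--Schmidt theorem~\cite{Atiyah1}.

The algebra $\End\bE$ modulo its radical is the product of the matrix algebras of sizes $m_\bL$. So $\bE$ contributes $[\End\bE]/[\Aut\bE]=\prod_\bL\LL^{m_\bL^2}/[\GL_{m_\bL}]$ to $[\Pair^-]$. The monomials of the nonpositive $\bL$ are $ww_{\infty,j}t^n$ with $j\ge1$ and $n\ge0$, and $\sum_m\LL^{m^2}y^m/[\GL_m]=\mathsf e(\LL y)$ for $q=\LL$. Hence $[\Pair^-]=\prod_{j,n}\mathsf e(\LL ww_{\infty,j}t^n)$, and Corollary~\ref{cor:Pairs} gives
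\[
 [\cN]=\prod_{j,n}\mathsf e(ww_{\infty,j}t^n).
\]
Expand the left side by Theorem~\ref{th:Nilp} and the right side by~\eqref{eq:Cauchy}, and compare the coefficients of $\tilde H_\mu$.
\end{proof}

\section{Parabolic $\epsilon$-connections with fixed eigenvalues}\label{sect:Conn}

Write $\theta=\deg_{\epsilon,\zeta}$. A parabolic bundle over $K$ is \emph{isoslopy of slope $\tau\in\kk$} if each of its direct summands $\bE'$ over $\overline K$ has $\theta(\bE')=\tau\rk\bE'$. This condition is constructible on $\Bun^-_\gamma$, because the locus where it fails is the union of the images of finitely many direct sum morphisms.

\subsection{Existence}

\begin{Lemma}\label{lm:Exist}
A parabolic bundle $\bE$ of class $\gamma$ has an $\epsilon$-connection with eigenvalues $\zeta$ if and only if it is isoslopy of slope $0$. These $\epsilon$-connections then form an affine space of dimension $\dim\End\bE+\chi(\gamma)$.
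\end{Lemma}
\begin{proof}
Locally $\bE$ is a sum of line bundles, so such $\epsilon$-connections exist locally. They form a torsor under $\HOMO(\bE,\bE)$. By~\eqref{eq:Dual} and Serre duality, $H^0$ of this sheaf has the stated dimension, and the class of the torsor is a linear form $o$ on $\End\bE$. To decide whether $o=0$ we may assume that $K$ is algebraically closed. Up to a universal sign,
\[
 o(\Psi)=\sum_{y\in X}\res_y\tr\bigl((\nabla_y-\nabla_0)\Psi\bigr),
\]
where $\nabla_y$ is any section of the torsor near $y$, and $\nabla_0$ is any rational $\epsilon$-connection.

Choose a rational basis $s_1,\dots,s_r$ of $E$ in which $\Psi$ is triangular, with diagonal entries $a_i\in K$. It defines a filtration of $\bE$ with quotients $\bL_i$ of rank one, and $s_i$ gives a rational section of $L_i$. Define $\nabla_0$ by $\nabla_0s_i=0$. Since the filtration splits locally, we can choose $\nabla_y$ preserving it. Then $\nabla_y-\nabla_0$ is triangular. Its $i$-th diagonal entry has residue $\epsilon\ord_ys_i$, plus $\zeta_{y,c}$ if $y\in D$ and $\bL_i$ has level $c$ at $y$. Therefore
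\[
 o(\Psi)=\sum_ia_i\,\theta(\bL_i)=\sum_{a\in K}a\,\theta(\bE_a),
\]
where the $\bE_a$ are the generalized eigenbundles of $\Psi$. They are direct summands, so $o=0$ if $\bE$ is isoslopy of slope $0$. For the converse, take for $\Psi$ the projector onto a direct summand.
\end{proof}

\subsection{Motivic classes}

\begin{Proposition}\label{pr:Conn}
We have
\[
 \sum_{\beta\in\Gamma'_+}\LL^{-\chi(\beta)}[\cM^-_\beta]e_\beta=\Exp\Bigl(\sum_{\theta(\beta)=0}B_\beta e_\beta\Bigr).
\]
\end{Proposition}
\begin{proof}
Let $\Pair^\tau\subset\Pair^-$ be the locus where $\bE$ is isoslopy of slope $\tau$. By Lemma~\ref{lm:Exist}, applied fiberwise over $\Bun^-$, the left side is $[\Pair^0]$. By Corollary~\ref{cor:Pairs} and Lemma~\ref{lm:Support} it remains to prove that
\[
 [\Pair^-]=\prod_{\tau\in\kk}[\Pair^\tau].
\]
We compare the fibers over a $K$-point $\bE$ of $\Bun^-$, to which the right side maps by direct sum. Let $R=\End\bE$, with radical $J$. On the left the fiber is $R$. On the right it is a vector bundle with fibers $\bigoplus_\tau\End\bE_\tau$ over the variety $Y$ of decompositions $\bE=\bigoplus\bE_\tau$ with $\bE_\tau$ isoslopy of slope $\tau$.

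Over $\overline K$, the Krull--Schmidt theorem shows that $Y$ is a single orbit of $R^\times$. Its stabilizer is $\prod\Aut\bE_\tau$. For $\tau\ne\tau'$ the bundles $\bE_\tau$ and $\bE_{\tau'}$ have no indecomposable summand in common, so all morphisms between them lie in $J$. Hence $R^\times=(1+J)\prod\Aut\bE_\tau$, and $Y$ is homogeneous under the unipotent $K$-group $1+J$. In characteristic zero such a variety is an affine space over $K$~\cite{Rosenlicht}. Its dimension is $\dim R-\sum\dim\End\bE_\tau$. So both fibers have class $\LL^{\dim R}$.
\end{proof}

\section{Stability conditions}\label{sect:Stab}

Fix a class $\gamma$ of rank $r>0$ and put
\[
 \eta(\beta)=\deg_{\kappa,\sigma}\beta-\frac{\rk\beta}r\deg_{\kappa,\sigma}\gamma.
\]
By an \emph{object} we mean a parabolic bundle with an $\epsilon$-connection with eigenvalues $\zeta$. A \emph{subobject} is a $\nabla$-invariant subbundle. Subobjects and the corresponding quotients are again objects.

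\subsection{Harder--Narasimhan filtration}
In this subsection $K$ is algebraically closed.

\begin{Lemma}\label{lm:Monotone}
If a morphism of objects $M\to M'$ is generically an isomorphism, then $\eta(M)\le\eta(M')$.
\end{Lemma}
\begin{proof}
Pull back a complete flag of subbundles of $E'$ to $E$. On the successive quotients we get non-zero morphisms $\bL\to\bL'$. It suffices to show that $\deg_{\kappa,\sigma}\bL\le\deg_{\kappa,\sigma}\bL'$ for each of them. By~\eqref{eq:HomLine}, at most $\deg L'-\deg L$ points have $c_x>c'_x$. At the other points $\sigma_{x,c_x}\le\sigma_{x,c'_x}$. Under assumption~(a) we always have $\sigma_{x,c_x}\le\sigma_{x,c'_x}+\kappa$, and the inequality follows.

Assume~(b). Expand the rational map $E'\dashrightarrow E$ inverse to our morphism as $\xi^nf_0+\cdots$, where $\xi$ is a local coordinate at a point of $X$ and $f_0\ne0$. The map is horizontal, so $nf_0=f_0\res\nabla'-(\res\nabla)f_0$. Thus $n$ is a difference of eigenvalues of the residues, and $n=0$ by non-resonance. So $E\to E'$ is an isomorphism. Then $\deg L=\deg L'$ for each quotient, and no point has $c_x>c'_x$.
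\end{proof}

We need only three steps of the Harder--Narasimhan filtration. Say that an object $M$ is
\begin{itemize}
\item of \emph{type 1} if all its non-zero quotients have $\eta>0$;
\item of \emph{type 2} if $\eta(M)=0$ and all its subobjects have $\eta\le0$;
\item of \emph{type 3} if all its non-zero subobjects have $\eta<0$.
\end{itemize}
An object of class $\gamma$ is of type~2 if and only if it is semistable.

Let $M$ be fixed, or vary in $\cM^-_\beta$. The subobjects whose $\eta$ is at least a given constant fall into finitely many classes. Indeed, there are finitely many possible $r_{\bullet,\bullet}$, and the degree is bounded above. If $\kappa>0$, the bound on $\eta$ bounds the degree below. If $\kappa=0$, then $\epsilon=1$, and the degree is determined by the equation $\theta=0$ of Lemma~\ref{lm:Exist}. It follows that $\eta$ attains a maximum on the subobjects of $M$. It also follows, by Chevalley's theorem applied to relative Quot schemes, that each type defines a constructible subset of $\cM^-_\beta$.

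\begin{Lemma}\label{lm:HN}\quad
\begin{enumerate}
\item[(i)] For $i<j$, every morphism from an object of type $i$ to an object of type $j$ is zero.
\item[(ii)] Every object $M$ has a unique filtration $0=M_0\subset M_1\subset M_2\subset M_3=M$ by subobjects such that $M_i/M_{i-1}$ is of type $i$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) A non-zero morphism induces a generic isomorphism from a non-zero quotient $Q$ of the source to a subobject $Q'$ of the target. We have $\eta(Q)\ge0\ge\eta(Q')$, and one of the inequalities is strict. This contradicts Lemma~\ref{lm:Monotone}.

(ii) Among the subobjects maximizing $\eta$, take a minimal one for $M_1$, and a maximal one containing $M_1$ for $M_2$. The quotients then have the required types. If $M'_\bullet$ is another such filtration, the maps $M_i\to M/M'_i$ and $M'_i\to M/M_i$ vanish by~(i).
\end{proof}

\subsection{Extensions of objects}

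\begin{Lemma}\label{lm:ExtConn}
Let $M'$ and $M''$ be objects over $K$ of classes $\beta'$ and $\beta''$, with $\Hom(M',M'')=0$. Then the stack of extensions $0\to M'\to M\to M''\to0$ has class $\LL^{\chi(\beta'+\beta'')-\chi(\beta')-\chi(\beta'')}$.
\end{Lemma}
\begin{proof}
In a local splitting of the extension of parabolic bundles, $\nabla$ is given by its off-diagonal entry, an arbitrary section of $\cC'=\HOMO(\bE'',\bE')$. Changing the splitting by a section $f$ of $\cC=\HOM(\bE'',\bE')$ adds $\partial f=\nabla'f-f\nabla''$ to this entry.

For $\phi\in\Hom(\bE',\bE'')$ put $\partial\phi=\nabla''\phi-\phi\nabla'$. For any rational section $f$ of $\cC$, the form
\[
 \tr(\phi\,\partial f)+\tr((\partial\phi)f)=\epsilon\,d\tr(\phi f)
\]
has no residues. So, under~\eqref{eq:Dual} and Serre duality, the transpose of $\partial\colon H^1(\cC)\to H^1(\cC')$ is the map $\phi\mapsto-\partial\phi$ on $\Hom(\bE',\bE'')$. Its kernel is $\Hom(M',M'')=0$. Hence Lemma~\ref{lm:Ext} applies. The exponent is
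\[
 \chi(X,\cC')-\chi(X,\cC)=-\langle\beta',\beta''\rangle-\langle\beta'',\beta'\rangle=\chi(\beta'+\beta'')-\chi(\beta')-\chi(\beta'').\qedhere
\]
\end{proof}

\section{Stabilization}\label{sect:End}

\subsection{A bound on the underlying bundle}

\begin{Lemma}\label{lm:Bound}
Let $(\bE,\nabla)$ be an object of rank at most $r$, all of whose non-zero subobjects have ordinary slope at most $-\frac{r-1}2\delta$. Then $E$ is nonpositive.
\end{Lemma}
\begin{proof}
We may assume $E\ne0$. Let $E_1\subset E_2\subset\cdots$ be the Harder--Narasimhan filtration of the vector bundle $E$, with slopes $\tau_1>\tau_2>\cdots$. Let $E_i$ be its first $\nabla$-invariant term. For $j<i$ the map $E_j\to(E/E_j)\otimes\Omega_X(D)$ induced by $\nabla$ is $\cO_X$-linear and non-zero, so $\tau_j\le\tau_{j+1}+\delta$.

List $\tau_1,\dots,\tau_i$, repeating each slope according to the rank of its quotient. The $m$-th entry is at least $\tau_1-(m-1)\delta$. The ordinary slope of $E_i$ is the average of the entries, so it is at least $\tau_1-\frac{r-1}2\delta$. Hence $\tau_1\le0$.
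\end{proof}

\subsection{Proof of Theorem~\ref{th:Main}}
If $\theta(\gamma)\ne0$, then $\cM_\gamma$ is empty by Lemma~\ref{lm:Exist}. Let $\theta(\gamma)=0$.

Choose $x\in D$ and tensor all objects with $\cO_X(-Nx)$, equipped with the $\epsilon$-connection $\epsilon d$. This replaces $\gamma$ by $\gamma-Nr\mathbf1$, $b$ by $b-N$, and each $\zeta_{x,j}$ at the chosen point by $\zeta_{x,j}+\epsilon N$. It preserves semistability and assumptions~(a) and~(b). The change of $\zeta$ adds the same constant to all $(\epsilon,\zeta)$-slopes, so the range of summation in the theorem is unchanged. We may therefore assume that $N=0$, that is, $b\le-\frac{r-1}2\delta$.

A non-zero subobject of an object of type~2 or~3 has $\theta=0$ and $\eta\le0$, so its ordinary slope is at most $b$. By Lemma~\ref{lm:Bound}, \emph{every object of type~$2$ or~$3$ and of rank at most $r$ is nonpositive}. In particular $\cM^{\rm ss}_\gamma\subset\cM^-_\gamma$, so $\cM^{\rm ss}_\gamma$ is of finite type.

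Nonpositivity passes to subbundles and to extensions. Thus an object $M$ of rank at most $r$ is nonpositive if and only if the three quotients $M_i/M_{i-1}$ of Lemma~\ref{lm:HN} are nonpositive. Let $A=\sum_\beta\LL^{-\chi(\beta)}[\cM^-_\beta]e_\beta$, and let $A_i$ be the same series for the nonpositive objects of type $i$.

Given the three quotients, of classes $\beta_i$, we rebuild first $M_2$ and then $M$ as extensions. By Lemma~\ref{lm:HN}(i), Lemma~\ref{lm:ExtConn} applies both times. So the objects with the given quotients form a stack of class $\LL^{\chi(\beta_1+\beta_2+\beta_3)-\sum_i\chi(\beta_i)}$. Therefore
\begin{equation}\label{eq:HN}
 A=A_1A_2A_3\qquad\text{in ranks}\le r.
\end{equation}
The series $A_1-1$, $A_2-1$ and $A_3-1$ are supported on the sets $\eta>0$, $\eta=0$ and $\eta<0$. By Lemma~\ref{lm:Support} and Proposition~\ref{pr:Conn},
\[
 A_2=\Exp\Bigl(\sum_{\theta(\beta)=\eta(\beta)=0}B_\beta e_\beta\Bigr)\qquad\text{in ranks}\le r.
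\]
The coefficient of $e_\gamma$ in $A_2$ is $\LL^{-\chi(\gamma)}[\cM^{\rm ss}_\gamma]$. This proves the theorem.\qed

\end{document}
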